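\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orders of automorphisms of K3 surfaces: a short proof]{A short proof of Keum's theorem on orders of automorphisms of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Keum's determination of the finite orders of automorphisms of K3 surfaces over $\bbC$ and in characteristic $p\ge 5$, and of the tame orders in characteristics $2$ and $3$. The bound $\phi(N)\le 20$ comes from one identity between multiplicities of characters, combined in the wild case with a lifting argument. No classification of symplectic automorphisms or of wild fixed loci is used.
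\end{abstract}

\maketitle

\section{Introduction}

A basic question about K3 surfaces is which finite cyclic groups act on them. Over $\bbC$, Nikulin \cite{Nik} answered it for symplectic actions, and purely non-symplectic actions were treated by Kond\=o \cite{Ko}, Oguiso \cite{Og} and Machida--Oguiso \cite{MO}. The general answer is due to Keum \cite{K}. Write $\Ord_{\bbC}$ for the set of finite orders that occur on complex K3 surfaces, projective or not, and $\Ord_p$ for the corresponding set over an algebraically closed field of characteristic $p$. Let $\phi$ be Euler's function.

\bigskip
\noindent{\bf Main Theorem} (Keum). {\it We have $\Ord_{\bbC}=\{N\ge 1\mid \phi(N)\le 20\}$. For $p\ge5$, the set $\Ord_p$ is obtained from $\Ord_{\bbC}$ by removing
$$\begin{array}{ll}
25,\ 50,\ 60&\text{if }p=5,\\
44&\text{if }p=11,\\
p,\ 2p&\text{if }p=13,\,17,\,19,
\end{array}$$
and nothing for the other primes. The largest element of each of these sets is $66$. For $p=2,3$, an integer $N$ prime to $p$ lies in $\Ord_p$ exactly when $\phi(N)\le 20$.}

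\bigskip
An automorphism, or a group, is \emph{symplectic} if it fixes a non-zero regular $2$-form. It is \emph{tame} if its order is finite and invertible in the ground field, and \emph{wild} if its order is a multiple of the characteristic $p>0$.

In the tame case, the proof in \cite{K} starts from the table of symplectic automorphisms and their eigenvalues on $H^2$, and examines the possible pairs of symplectic and non-symplectic orders in turn. In the wild case it starts from the description of the fixed loci by Dolgachev and Keum \cite{DK1}, \cite{DK2}, and eliminates lists of eigenvalues for each prime and each kind of fixed locus. We know of no other proof of the whole statement. The complex case can now also be read off from the computer-aided classification of Brandhorst and Hofmann \cite{BH}. Symplectic groups in characteristics $7$ and $5$ have recently been classified in \cite{WZ} and \cite{Nu}; the latter paper quotes \cite{K} for the absence of order $25$.

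We derive the Main Theorem from two statements. The first gives the bound in the tame, complex and wild cases at once.

\begin{theorem}\label{bound}
Let $g$ be an automorphism of finite order $N$ of a K3 surface $X$. Suppose that $g$ is tame, or that the characteristic $p$ is odd and $p^2\nmid N$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] a primitive $N$-th root of unity is an eigenvalue of $g$ on $H^2(X)$;
\item[(b)] $N-N/d\le 21$ for some divisor $d>1$ of $N$.
\end{enumerate}
In either case $\phi(N)\le 20$.
\end{theorem}

Here is the idea for tame $g$. The character by which $\langle g\rangle$ acts on $2$-forms occurs in cohomology. Its multiplicity equals that of a faithful character plus the number of orbits with non-trivial symplectic stabilizer. So either (a) holds, or there is such an orbit. If its stabilizer $D$ has order $d$, the orbit produces $N-N/d$ exceptional curves on the K3 surface resolving $X/D$, which gives (b). For wild $g$, either the same count applies to another character, or $g$ lifts to characteristic $0$. The details are in Sections \ref{s-tame} and \ref{s-wild}.

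The second statement, proved in Section \ref{s-exc}, removes the exceptional orders.

\begin{theorem}\label{except}
Let $p\ge 5$. Then $p^2\notin\Ord_p$, and $p\notin\Ord_p$ if $p\ge 13$. Moreover $44\notin\Ord_{11}$ and $60\notin\Ord_5$.
\end{theorem}

Since $\Ord_p$ is closed under taking divisors, these two theorems show that only the orders listed in the Main Theorem can occur. Proposition \ref{exist} shows that all of them do.

\begin{remark}
Several ingredients are borrowed. Stratifying by stabilizers is a classical device, and counting exceptional curves on a symplectic quotient goes back to Nikulin \cite{Nik}. The lifting criterion is due to Deligne and Ogus; Jang \cite{J} applied it to eigenvectors in order to lift automorphisms. The use of the Deligne--Lusztig formula for this problem, and of the fixed curve of the involution for the orders $44$ and $60$, is Keum's. For the order $25$ we follow Dolgachev and Keum in looking at the linear system of a fixed curve. The assertion about $p\ge13$ is their theorem \cite[Theorem 2.1]{DK2}. It is quoted in \cite{K}, and we include a shortened form of their argument for completeness. We claim no novelty for the examples.
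\end{remark}

\bigskip\noindent{\bf Notation}

\medskip\noindent
The ground field $k$ is algebraically closed of characteristic $p\ge0$. Cohomology has coefficients in $\overline{\bbQ}_l$, $l\ne p$. Over $\bbC$ we use singular cohomology and allow $X$ to be non-projective.
\begin{itemize}
\item $G=\langle g\rangle=P\times T$ : a cyclic group of order $N$ of automorphisms of a K3 surface $X$, with $P$ a $p$-group (trivial if $p=0$) and $T$ tame;
\item $\eta$ : a non-zero regular $2$-form on $X$;
\item $\omega:G\to k^*$ : the character by which $G$ acts on $\eta$;
\item $L(h,Z)=\sum_i(-1)^i\Tr(h\,|\,H^i_c(Z))$, $\ L(h)=L(h,X)$, $\ e(Z)=L(1,Z)$;
\item $m(\chi,Z)$ : the multiplicity of a character $\chi$ of $G$ in $\sum_i(-1)^iH^i_c(Z)$; it is additive over $G$-stable stratifications of $Z$;
\item $\zeta_n$, $\Phi_n$ : a primitive $n$-th root of unity, the $n$-th cyclotomic polynomial.
\end{itemize}

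\section{Preliminaries}

We collect the standard results needed for Theorem \ref{bound}.

\begin{proposition}[{\cite[3.7.3]{Ill}}]\label{integral}
The characteristic polynomial of $g$ on $H^2(X)$ lies in $\bbZ[x]$. If $p>0$, it is also the characteristic polynomial on the second crystalline cohomology.
\end{proposition}

Hence $m(\chi,X)$ depends only on the order $n$ of $\chi$. We denote it by $\mu_n$. As $X$ has no odd cohomology, $\mu_n\ge0$, and for $n>1$ it is the exponent of $\Phi_n$ in this polynomial. Averaging an ample or K\"ahler class shows that $1$ is an eigenvalue on the $22$-dimensional space $H^2(X)$. Therefore
\begin{equation}\label{21}
\mu_n>0\ \Longrightarrow\ \phi(n)\le 21.
\end{equation}

\begin{proposition}[{\cite[Theorem 3.2]{DL}}]\label{DL}
Let $Z\subset X$ be a $G$-stable locally closed subvariety. For $u\in P$ and $s\in T$ we have $L(us,Z)=L(u,Z^s)$. In particular $L(s)=e(X^s)$.
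\end{proposition}

In characteristic $0$, including the analytic case, this is the topological Lefschetz formula for maps of finite order.

\begin{proposition}[{\cite{Nik}, \cite[\S3]{DK2}}]\label{quot}
Let $D$ be a tame symplectic cyclic group of order $d>1$. Its non-trivial elements have finitely many fixed points. Each point fixed by $D$ gives a singularity of type $A_{d-1}$ on $X/D$, and the minimal resolution $Y$ of $X/D$ is a K3 surface.
\end{proposition}

Indeed, a generator of a stabilizer acts in formal coordinates as ${\rm diag}(\zeta,\zeta^{-1})$. So $\eta$ descends to a nowhere vanishing form on $Y$, and $H^1(\calO_Y)=H^1(\calO_X)^D=0$.

\begin{proposition}[{\cite{De}, \cite[\S2.1]{DI}, \cite[\S\S1--2]{Ogus}; see also \cite{J}}]\label{crys}
Let $p>0$, let $W$ be the ring of Witt vectors of $k$, and put $H=H^2_{\rm crys}(X/W)$.
\begin{enumerate}
\item $H$ is free of rank $22$ and its cup product is perfect. The space $H/pH=H^2_{\rm DR}(X)$ contains $k\eta$ as an isotropic line.
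\item Let $p$ be odd, and let $v\in H$ be an isotropic vector reducing to $\eta$. There is a unique formal lifting $\mathcal X/W$ of $X$ for which $H^0(\Omega^2_{\mathcal X/W})=Wv$ inside $H^2_{\rm DR}(\mathcal X/W)=H$. A line bundle $\mathcal L$ lifts to $\mathcal X$ if $(c_1(\mathcal L),v)=0$. An automorphism lifts, uniquely, if it preserves $Wv$.
\item If $p$ is odd, ${\rm Aut}(X)$ acts faithfully on $H$ \cite[Corollary 2.5]{Ogus}.
\end{enumerate}
\end{proposition}

Since $T$ is tame, $H$ is the direct sum of its $T$-eigenmodules. We lift $\omega$ to a character with values in $W^*$ by Teichm\"uller representatives, and write $H^\omega$ for the summand on which $T$ acts by $\omega$. By (1), $\eta$ lifts to a vector of $H^\omega$. In particular $H^\omega\ne0$.

\section{Examples}

\begin{proposition}\label{exist}
Every order listed in the Main Theorem occurs.
\end{proposition}

Up to coordinates and small variations, the surfaces below come from \cite{Ko}, \cite{Og}, \cite{MO}, \cite{DK1} and \cite{K}. An equation
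$$y^2+a_3(t)y=x^3+a_4(t)x+a_6(t),\qquad \deg a_i\le 2i,$$
defines a Weierstrass surface over $\bbP^1$ with trivial dualizing sheaf and $H^1(\calO)=0$. If it has only rational double points, its minimal resolution is a K3 surface. By Tate's algorithm \cite{T}, this condition holds over every point where the discriminant $\Delta$, viewed as a form of degree $24$, vanishes to order $<12$.

\begin{example}\label{ex1}
Let $p\nmid N$, with $p=2$ in the last four rows. Each equation is preserved by $(t,x,y)\mapsto(\zeta_N^at,\,\zeta_N^2x,\,\zeta_N^3y)$, which has order $N$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|c|l|}\hline
N&\text{equation}&a&\Delta\text{ up to a unit}\\ \hline
6n\ \ (6\le n\le 11)&y^2=x^3+t+t^{n+1}&6&t^2(1+t^n)^2\\
6n-4\ \ (5\le n\le 8)&y^2=x^3+t^nx+t&6&t^2(27+4t^{3n-2})\\
28&y^2=x^3+(t+t^8)x&4&t^3(1+t^7)^3\\
34&y^2=x^3+t^7x+t^2&20&t^4(27+4t^{17})\\ \hline
6n-3\ \ (4\le n\le 6)&y^2+t^ny=x^3+t&6&t^{4n}\\
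4n-3\ \ (n=4,5)&y^2+t^ny=x^3+tx&4&t^{4n}\\
15&y^2+(t+t^6)y=x^3&3&t^4(1+t^5)^4\\
19&y^2=x^3+t^7x+t&6&0\\ \hline
\end{array}$$
Outside the last row, $\Delta$ can vanish to order $\ge12$ only at $t=0$, and only for $p=2,3$. In these cases the surface is smooth along that fibre except perhaps at the origin. There the lowest term of the equation is $t$, or $y^2-t^2$ with $p=3$, or $y^2+tx$. So the origin is smooth, of type $A_2$, or of type $A_1$.

In the last row the singular points are the $19$ points with $t^{19}=1$, $x=t^{-6}$, and the origin of the chart $y^2=x^3+sx+s^{11}$, $s=1/t$. The mixed second derivative, $t^6$ or $1$, is non-zero there, so all are of type $A_1$.
\end{example}

\begin{example}\label{ex2}
For $p\ne5$ the surface $w^2+x^3w=xy^5+yz^5$ in $\bbP(1,1,1,3)$ is smooth, hence K3. The map $(x,\zeta_{25}^{-5}y,\zeta_{25}z,w)$ commutes with the involution $w\mapsto-w-x^3$. This gives the orders $25$ and $50$.

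For $p\neq2$ consider the double plane $w^2=xf(x,y,z)$ and the map $g$, where
$$\begin{array}{lll}
f=y^5-z^5+x^4z,& g=(\zeta_8^2x,\ \zeta_5y,\ z,\ \zeta_8w)&\text{if }p\ne5,\\
f=y^5-yz^4+x^4z,& g=(\zeta_8^2x,\ y+z,\ z,\ \zeta_8w)&\text{if }p=5.
\end{array}$$
The quintic is smooth and transversal to $x=0$. So the resolution is a K3 surface, and $g$ has order $40$.
\end{example}

\begin{example}\label{ex3}
Put $\tau=t^p-t$. The map $(t+1,\zeta_3x,-y)$ has order $6p$ on $y^2=x^3+\tau$ for $p=7,11$, and on $y^2=x^3+\tau^2$ for $p=5$. The map $(t+1,-x,\zeta_4y)$ has order $28$ on $y^2=x^3+\tau x$ for $p=7$. The discriminants $\tau^2$, $\tau^4$, $\tau^3$ vanish to order at most $10$ at every point of $\bbP^1$.
\end{example}

\begin{proof}[Proof of Proposition \ref{exist}]
The integers with $\phi(N)\le20$ are the divisors of
$$26,\ 28,\ 32,\ 34,\ 36,\ 38,\ 40,\ 42,\ 44,\ 48,\ 50,\ 54,\ 60,\ 66.$$
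Examples \ref{ex1} and \ref{ex2} realize each of these numbers over $\bbC$ and in every characteristic not dividing it. If $p$ divides one of them, its prime-to-$p$ part divides $48$ when $p\ge5$, one of $28,32,40,44$ when $p=3$, and one of $13,15,17,19,21,25,27,33$ when $p=2$. Thus all the tame orders occur. The wild orders in the Main Theorem divide $30$ or $40$ for $p=5$, $28$ or $42$ for $p=7$, and $66$ for $p=11$. They occur by Examples \ref{ex2} and \ref{ex3}.
\end{proof}

\section{The Tame Case and the Complex Case}\label{s-tame}

In this section we prove Theorem \ref{bound} for tame $g$, which includes the complex case. The two lemmas hold for wild $g$ as well.

\begin{lemma}\label{key}
Let $\chi$ be a character of $G$ with tame kernel $K$, and let $\Sigma$ be the set of points fixed by some non-trivial element of $K$. Then
$$m(\chi,X)=\mu_N+m(\chi,\Sigma).$$
\end{lemma}

\begin{proof}
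Since $\chi$ is faithful on $P$, some faithful character $\chi_0$ of $G$ agrees with it on $P$. For a subgroup $S\subset T$, let $X_S$ be the set of points whose stabilizer in $T$ is $S$. These sets form a $G$-stable stratification of $X$. Let $U=X_{\{1\}}$.

A character that is non-trivial on $S$ does not occur in the cohomology of $X_S$. As $X\setminus\Sigma$ is the union of the $X_S$ with $S\cap K=\{1\}$, we get
$$m(\chi,X\setminus\Sigma)=m(\chi,U),\qquad \mu_N=m(\chi_0,X)=m(\chi_0,U).$$
By Proposition \ref{DL}, $L(h,U)=0$ for $h\notin P$. Hence
$$m(\chi,U)=\frac1N\sum_{u\in P}\chi(u)^{-1}L(u,U)=m(\chi_0,U),$$
and the lemma follows by additivity.
\end{proof}

\begin{lemma}\label{count}
Suppose that some character $\chi$ with tame symplectic kernel occurs in $H^2(X)$. Then the conclusions of Theorem \ref{bound} hold for $g$.
\end{lemma}

\begin{proof}
We may assume $N>1$. By Lemma \ref{key}, either $\mu_N>0$ or $m(\chi,\Sigma)>0$. In the first case (a) holds, and $\phi(N)\le21$ by \eqref{21}.

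In the second case, $\chi$ occurs in the permutation representation on $\Sigma$, which is a finite set by Proposition \ref{quot}. So some point of $\Sigma$ has its stabilizer $D\subset G$ contained in $\ker\chi$. The group $D$ is tame and symplectic, of order $d>1$, and it fixes all $N/d$ points of the orbit. By Proposition \ref{quot}, these points give $(N/d)(d-1)$ exceptional curves on a K3 surface. The curves have negative definite intersection matrix, while $H^2$ has dimension $22$ and contains a class of positive square. Thus $N-N/d\le21$, which is (b). No generator of $G$ lies in the subgroup of index $d$, so $\phi(N)\le N-N/d\le 21$.

Finally $\phi(N)\ne21$, since $\phi(N)$ is even for $N>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound} for tame $g$]
The kernel of $\omega$ is tame and symplectic. A character with this kernel occurs in $H^2(X)$: by Hodge theory if $p=0$, and by $H^\omega\ne0$ and Proposition \ref{integral} if $p>0$. Apply Lemma \ref{count}.
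\end{proof}

\section{The Wild Case}\label{s-wild}

\begin{proof}[Proof of Theorem \ref{bound} for wild $g$]
Now $p$ is odd and $|P|=p$. Note that $\omega$ is trivial on $P$, and that a character which is non-trivial on $P$ has tame kernel.

Suppose $\omega=1$. By Proposition \ref{crys}(3), some character occurring in $H^2(X)$ is non-trivial on $P$. Its kernel is tame and symplectic, so Lemma \ref{count} applies.

Suppose that $P$ acts non-trivially on $H^\omega$. Then some character of $G$ occurring in $H^\omega$, after extension of scalars, is non-trivial on $P$. Its kernel is $T\cap\ker\omega$, so Lemma \ref{count} applies again.

In the remaining case, $g$ acts on $H^\omega$ as the scalar $\omega(g)\ne1$. We show that $(X,g)$ lifts to characteristic $0$. Choose $v\in H^\omega$ reducing to $\eta$. If $\omega^2\ne1$, then $(v,v)=\omega(g)^2(v,v)$ shows that $v$ is isotropic. If $\omega^2=1$, the cup product is perfect on $H^\omega$, so $(v,w)=1$ for some $w\in H^\omega$. Since $(v,v)\in pW$ and $p$ is odd, Hensel's lemma gives $\lambda\in pW$ with
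$$(v,v)+2\lambda+\lambda^2(w,w)=0,$$
and we replace $v$ by the isotropic vector $v+\lambda w$.

The line $Wv$ is $g$-stable. It is orthogonal to the class of a $g$-invariant ample line bundle, because $\omega(g)\ne1$. By Proposition \ref{crys}(2) and Grothendieck's existence theorem, $X$ lifts to a projective K3 surface over $W$ together with the action of $G$. On the geometric generic fibre $g$ has order $N$, and it has the same characteristic polynomial, since the de Rham cohomology of that fibre is a scalar extension of $H$. The tame case, applied to this fibre, finishes the proof.
\end{proof}

\section{The Exceptional Orders}\label{s-exc}

In this section we prove Theorem \ref{except}. Let $p\ge5$. By Proposition \ref{crys}(3), an automorphism of order $p^a>1$ has $\mu_{p^a}>0$. By \eqref{21}, $p^a$ is then one of $5$, $7$, $11$, $13$, $17$, $19$, $25$. So the theorem follows from Lemmas \ref{4460}, \ref{25} and \ref{13}.

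\begin{lemma}\label{4460}
$(p,N)\ne(11,44),\ (5,60)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Since $N>42$, alternative (b) of Theorem \ref{bound} fails, so $\mu_N>0$. As $\phi(N)+\phi(N/2)>22$, we have $\mu_N=1$ and $\mu_{N/2}=0$.

Let $\iota=g^{N/2}$ and $r=\dim H^2(X)^\iota\le 22-\phi(N)\le6$. Then $e(X^\iota)=2r-20<0$. So $\iota$ is non-symplectic, and $X^\iota$ is a disjoint union of smooth curves, one of which, $C$, has genus $\gamma\ge2$. By the Hodge index theorem the others are rational curves $E_1,\dots,E_b$, and the classes of $C,E_1,\dots,E_b$ are linearly independent. From $2-2\gamma+2b=2r-20$ we get
\begin{equation}\label{rank}
r=(1+b)+(10-\gamma).
\end{equation}

We first determine $C$. Let $\chi$ be a character with kernel $\langle\iota\rangle$. Lemma \ref{key} gives $m(\chi,X^\iota)=-1$. The permutation representation on the components of $X^\iota$ embeds in $H^2(X)$, so it does not contain $\chi$. Hence $m(\chi,C)=-1$. In particular
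$$G/\langle\iota\rangle\cong\bbZ/p\times\bbZ/n,\qquad n=N/2p\in\{2,6\},$$
acts faithfully on $C$. The map $C\to B=C/G$ is the compositum of an Artin--Schreier cover and a Kummer cover of degree $n$. Let $\beta$ be the number of its branch points, and $\sigma$ the sum of the Swan conductors of $\chi$, that is, of the pole orders in the reduced local Artin--Schreier equations. The Grothendieck--Ogg--Shafarevich formula \cite{R} reads
$$1=-m(\chi,C)=2\,{\rm genus}(B)-2+\beta+\sigma.$$
A Kummer cover never has exactly one branch point, because principal divisors have degree $0$. This rules out ${\rm genus}(B)\ge1$, which would force $\beta=1$ and $\sigma=0$. Thus $B=\bbP^1$ and both covers ramify, so $\beta\ge2$ and $\sigma\ge1$. As $\beta+\sigma=3$, both are equalities. In a suitable coordinate $x$ on $B$ the two covers are then $t^p-t=x$ and $y^n=x$. Therefore
$$C:\ y^n=t^p-t,\qquad \gamma=(p-1)(n-1)/2.$$

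Now let $j=g^{N/4}$, so that $j^2=\iota$. It acts on $C$ by $y\mapsto-y$, with $p+1$ fixed points. If it preserves $b'$ of the curves $E_i$, then $e(X^j)=p+1+2b'$. On the $(-1)$-eigenspace of $\iota$ the characteristic polynomial of $j$ is a power of $\Phi_4$, so the trace there is $0$. On the span of $C,E_1,\dots,E_b$ the trace is $1+b'$. By \eqref{rank},
$$p+1+2b'=L(j)\le 2+(1+b')+(10-\gamma).$$
Hence $p+\gamma\le12$. But $p+\gamma=16$ for $N=44$, and $p+\gamma=15$ for $N=60$.
\end{proof}

For the next lemma we recall results of Saint-Donat \cite{SD}, valid for $p\ne2$. Let $M\ne0$ be an effective divisor on $X$ such that $|M|$ has no fixed components. Then $|M|$ has no base points. If $M^2=0$, it is composed with a genus one fibration. If $M^2>0$, then $H^1(\calO_X(-M))=0$, and the morphism $X\to X'$ onto the image of $|M|$ is of one of two kinds:
\begin{itemize}
\item it has degree $2$, and $X'$ is isomorphic to $\bbP^2$ or is a rational normal scroll, possibly a cone, whose rulings induce genus one fibrations on $X$;
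\item it is birational, and $X'$ is cut out by forms of degree at most $4$.
\end{itemize}

\begin{lemma}\label{25}
$(p,N)\ne(5,25)$.
\end{lemma}

\begin{proof}
Otherwise $g$ has characteristic polynomial $(x-1)^2\Phi_{25}$, and $u=g^5$ has $L(u)=4-5=-1$. The fixed scheme of $u$ is the intersection of its graph with the diagonal. Let $R$ be its divisorial part and $Z$ the finite residual scheme. The residual intersection formula \cite[\S9.2]{F} gives
$$-1=L(u)={\rm length}(Z)-R\cdot(R+K_X).$$
Hence $R^2>0$.

It follows that $g$ preserves no genus one fibration. Indeed, $\PGL_2(k)$ has no element of order $25$, so $u$ would act trivially on the base. Having order $5$, it would act on the general fibre as a non-trivial translation. Then $R$ would lie in fibres, and $R^2\le0$.

By Riemann--Roch, $h^0(R)\ge3$. Subtracting the fixed part of $|R|$ from $R$ leaves a $g$-invariant divisor $M$ with $0<M\le R$, to which Saint-Donat's results apply. By the last paragraph, $M^2>0$. Suppose $X\to X'$ has degree $2$. Then $G$, having odd order, acts faithfully on $X'$. This is impossible for $\bbP^2$, since $\PGL_3(k)$ has no element of order $25$. It is impossible for a scroll, since $g$ would preserve each of its at most two rulings. So $X\to X'$ is birational.

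Since $u$ is the identity on the scheme $M$, it acts on $\calO_M(M)$ by a unit of $H^0(\calO_M)=k$. This unit is $1$, because $u^5=1$. The sequence
$$0\to\calO_X\to\calO_X(M)\to\calO_M(M)\to0$$
now shows that $u^*f-f$ is constant for every rational function $f\in H^0(\calO_X(M))$. Take a basis $1,f_1,\dots,f_n$ of this space. On the affine chart $\bbA^n$ with coordinates $f_i$, the map $u$ is the translation by a vector $c$, and $c\ne0$ by birationality. For $x\in X'\cap\bbA^n$, the line $x+kc$ contains the five points $u^i(x)$ of $X'$. As $X'$ is cut out in degree at most $4$, the line lies in $X'$. Thus $X'\cap\bbA^n$ is the product of a curve and $\bbA^1$, which cannot be birational to a K3 surface.
\end{proof}

\begin{lemma}[Dolgachev--Keum]\label{13}
For $p=13,17,19$ there is no automorphism of order $p$.
\end{lemma}

\begin{proof}
Let $u$ have order $p$. Its characteristic polynomial is $(x-1)^{23-p}\Phi_p$. So $L(u)=24-p\ne0$, and $u$ has a fixed point.

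We claim that the minimal resolution $Y$ of $X/\langle u\rangle$ is rational. If not, it has a non-zero pluricanonical form, since its Albanese variety is trivial. That form pulls back to a constant times a power of $\eta$, so $\eta$ descends to a regular form on $Y$. As $\eta$ has no zeros, the quotient map is \'etale over the smooth locus, and $X/\langle u\rangle$ has only rational double points. The image of a fixed point then has a local fundamental group with quotient $\bbZ/p$. But for $p\ge7$ the local fundamental groups of rational double points have order prime to $p$ \cite{A}. This proves the claim.

Since the quotient is rational, $H^2(X)^u$ is spanned by divisor classes \cite[Proposition 5]{Sh1}. So $S=\Pic(X)^u$ is an even hyperbolic lattice of rank $23-p$. For $l\ne p$, the lattice $S\otimes\bbZ_l=H^2(X,\bbZ_l(1))^u$ is an orthogonal summand of a unimodular lattice, hence unimodular. Now $S$ represents $0$ by the Hasse--Minkowski theorem. This is automatic in rank $\ge5$. For $p=19$ the rank is $4$, and $S$ is isotropic over $\bbQ_l$, $l\neq 19$, by unimodularity, and over $\bbQ_{19}$ because its determinant $-19^a$ is not a square.

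Take a primitive isotropic vector of $S$ in the closure of the positive cone. Its orbit under the group generated by $(-2)$-reflections contains exactly one nef class. That class is $u$-invariant and defines an elliptic fibration. Its Jacobian $J$ is a K3 surface $y^2=x^3+a_4(t)x+a_6(t)$ with $\deg a_i\le 2i<p$ (see \cite[Chapters 2, 8, 11]{H}).

If $u$ acts non-trivially on the base, we may assume it acts by $t\mapsto t+1$. It permutes the zeros of each $a_i$, so $a_4$ and $a_6$ are constant, and $J$ is not K3. Hence $u$ is the translation by a section $Q$ of $J$ of order $p$. The height formula \cite[Theorem 8.6]{Sh2} gives
$$4+2(Q\cdot O)=\sum_v{\rm contr}_v(Q),$$
where $O$ is the zero section. Only fibres whose component group has order divisible by $p$ contribute. Since $e(J)=24<2p$, there is at most one such fibre, and it has type $I_p$. So the right side is $i(p-i)/p$ for some $0\le i<p$, which is never a positive integer.
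\end{proof}

This completes the proof of Theorem \ref{except}, and with it that of the Main Theorem.

\end{document}
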